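\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\La}{\Lambda}
\newcommand{\rr}{\mathsf r}
\newcommand{\WW}{\mathbb W}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{cl}[thm]{COROLLARY}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{REMARKS}
\numberwithin{equation}{section}

\begin{document}

\title[The R\'enyi $c$-theorem for massive Dirac fermions]{Entanglement entropies and the R\'enyi $c$-theorem for non-interacting massive Dirac fermions in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute all R\'enyi entanglement entropies in the ground state of non-interacting massive Dirac fermions on the line, for finite unions of intervals that may intersect. Explicit Fredholm determinants take the place of the cross ratio in the massless Casini--Huerta formula. We then prove that, for every R\'enyi index $\alpha>0$, the entropic $c$-function decreases strictly from $(1+\alpha)/(6\alpha)$ to $0$. This establishes for the Dirac field a conjecture made by Casini, Fosco and Huerta in 2005. In place of strong subadditivity, which R\'enyi entropies lack in general, we use two opposite comparisons between Painlev\'e~V transcendents and the Bessel function $K_0$.
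\end{abstract}

\maketitle

\section{Introduction}

Fix a mass $m>0$ and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. The Dirac Hamiltonian
\[
\mathsf D\coloneqq-\ii\sigma_3\frac{\dd}{\dd x}+m\sigma_1
\]
acts on $\mathcal H\coloneqq\mathsf L^2(\R;\C^2)$. We describe the fermionic ground state by the projection $P\coloneqq1_{\R^+}(\mathsf D)$. Conjugation by $\sigma_2$ exchanges $P$ and $1-P$, so it does not matter which half of the spectrum is filled. The restriction of the state to $\La\subset\R$ corresponds to $P(\La)\coloneqq1_\La P1_\La$. For $\lambda\in[0,1]$ and $\alpha>0$, let
\[
h_\alpha(\lambda)\coloneqq\frac1{1-\alpha}\ln\big[\lambda^\alpha+(1-\lambda)^\alpha\big],\qquad h_1\coloneqq\lim_{\alpha\to1}h_\alpha .
\]
The R\'enyi entropy $\tr h_\alpha(P(\La))$ of an interval is infinite. One therefore studies the operator
\begin{equation}\label{F}
F(\La,\La';f)\coloneqq f(P(\La))+f(P(\La'))-f(P(\La\cap\La'))-f(P(\La\cup\La')),
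\end{equation}
whose trace was introduced by Casini and Huerta \cite{CH04}. For disjoint sets, $\tr F(\La,\La';h_\alpha)$ is the R\'enyi mutual information.

For $m=0$ and separated unions of intervals, this trace is a multiple of a sum of logarithms of cross ratios \cite{CFH}. Longo and Xu \cite{LX} proved this for $\alpha=1$, and Ferro, Pfeiffer and Spitzer \cite{FPS} for all $\alpha>0$. The authors of \cite{FPS} point to the missing resolvent of $P(\La)$ as the obstacle to a formula for $m>0$. They also note that for $\alpha\ne1$ the sign of $\tr F$ is unclear.

The sign matters because of the entropic $c$-theorem. If $S_\alpha(L)$ is the entropy of an interval of length $L$, then the $c$-function $c_\alpha=L\,S_\alpha'(L)$ should be free of divergences. Casini and Huerta \cite{CH04} deduced from strong subadditivity \cite{LR} and Lorentz invariance that $c_1$ decreases; see \cite{Ra} for a recent operator-algebraic treatment. This expresses the irreversibility of the renormalization flow. For the massive Dirac field, Casini, Fosco and Huerta \cite{CFH} used replicas and bosonization to express $c_2,c_3,\dots$ through Painlev\'e~V transcendents, and observed that these functions decrease as well. They conjectured in their final section that $c_\alpha$ is positive and decreasing for \emph{every} $\alpha$. The argument of \cite{CH04} does not apply: for $\alpha>2$ the function $h_\alpha$ is not concave, so even subadditivity fails for general quasi-free states. To our knowledge the conjecture has remained open, also for the Dirac field. We prove it for this field, after first deriving the massive formula.

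By a \emph{polyinterval} we mean a finite union $\La$ of open intervals with pairwise disjoint closures; unbounded intervals are allowed. For an endpoint $x\in\partial\La$, let $\La_x$ be the half-line with endpoint $x$ that coincides with $\La$ near $x$. We subtract the contributions of these half-lines and put
\begin{equation}\label{E}
E(\La;f)\coloneqq f(P(\La))-\sum_{x\in\partial\La}f(P(\La_x)),\qquad\text{for }f\text{ with }f(0)=f(1)=0 .
\end{equation}

The trace of \eqref{E} will be expressed through operators on $\mathfrak h\coloneqq\mathsf L^2(\R,\dd\theta)$. Let $k\coloneqq-\ii\,\dd/\dd\theta$. For $t>0$ and $s$ in the strip $\mathbb S\coloneqq\{|\operatorname{Im}s|<1/2\}$, define
\[
\rho_t\coloneqq\e^{-t\cosh\theta},\qquad \rr_s\coloneqq\frac{\sinh\pi s}{\cosh\pi(k-s)},\qquad \mathsf t_s\coloneqq\frac{\cosh\pi k}{\cosh\pi(k-s)} .
\]
Let $x_1<\dots<x_n$ be the endpoints of $\La$ and $t_j\coloneqq m(x_{j+1}-x_j)$. Starting from $R_n(s)\coloneqq\rr_s$, define for $j=n-1,\dots,1$
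\begin{equation}\label{rec}
Z_j(s)\coloneqq-\rho_{t_j}R_{j+1}(-s)\rho_{t_j},\qquad R_j(s)\coloneqq\rr_s-\mathsf t_sZ_j(s)\big(1-\rr_sZ_j(s)\big)^{-1}\mathsf t_s ,
\end{equation}
and set
\begin{equation}\label{tau}
\tau_\La(s)\coloneqq\prod_{j=1}^{n-1}\det\big(1-\rr_sZ_j(s)\big),\qquad\text{with }\tau_\La\coloneqq1\text{ if }n\le1 .
\end{equation}
The R\'enyi index enters only through the linear functional
\begin{equation}\label{avg}
\langle\varphi\rangle_\alpha\coloneqq\int_0^\infty\dd s\,w_\alpha(s)\varphi(s)+\frac1{1-\alpha}\sum_{a\in\mathcal A_\alpha}\varphi(\ii a),
\end{equation}
where
\[
w_\alpha(s)\coloneqq\frac{\alpha}{1-\alpha}\,\frac{\sin\pi\alpha}{\cosh2\pi\alpha s+\cos\pi\alpha},\qquad
\mathcal A_\alpha\coloneqq\Big\{\frac12-\frac j{2\alpha}:\ j\text{ odd},\ 1\le j<\alpha\Big\}.
\]
For $\alpha\le1$ the sum is absent, and $w_1(s)\coloneqq\pi/(2\sinh^2\pi s)$.

\begin{thm}\label{thm1}
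Let $\alpha>0$ and let $\La$ be a polyinterval. Then the inverses in \eqref{rec} exist, and $\tau_\La$ is holomorphic and has no zeros on $\mathbb S$. The operator $E(\La;h_\alpha)$ is trace class and, with $\ln\tau_\La(0)=0$,
\begin{equation}\label{S}
\mathsf S_\alpha(\La)\coloneqq\tr E(\La;h_\alpha)=2\,\langle\ln\tau_\La\rangle_\alpha .
\end{equation}
If the polyintervals $\La$ and $\La'$ have no common endpoint, then $F(\La,\La';h_\alpha)$ is trace class and
\begin{equation}\label{trF}
\tr F(\La,\La';h_\alpha)=2\Big\langle\ln\frac{\tau_\La\,\tau_{\La'}}{\tau_{\La\cap\La'}\,\tau_{\La\cup\La'}}\Big\rangle_\alpha .
\end{equation}
\end{thm}

For an interval of length $L$, the entropy $\mathsf S_\alpha$ depends only on $t=mL$. We write it as $\mathsf S_\alpha(t)$ and define $c_\alpha(t)\coloneqq t\,\mathsf S_\alpha'(t)$. In Section~\ref{sec:P} we construct, for $s\in\mathbb S\setminus\{0\}$, a solution $u=u_s$ on $(0,\infty)$ of
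\begin{equation}\label{PV}
(1+u^2)\Big(u''+\frac{u'}t-u(1+u^2)\Big)=u\Big(u'^2-\frac{4s^2}{t^2}\Big),\qquad u(t)\underset{t\to\infty}\sim\frac2\pi\sinh(\pi s)K_{2\ii s}(t).
\end{equation}
Here $K_\nu$ is the modified Bessel function. Equation \eqref{PV} is a form of Painlev\'e~V, see \cite[Appendix A]{CFH}. The following is the main theorem of this paper.

\begin{thm}[R\'enyi $c$-theorem]\label{thm2}
For every $\alpha>0$, the function $\mathsf S_\alpha$ is twice continuously differentiable on $(0,\infty)$ and
\begin{equation}\label{cprime}
c_\alpha'(t)=-2t\,\big\langle u_s(t)^2\big\rangle_\alpha<0\qquad\text{for all }t>0 .
\end{equation}
Moreover, $c_\alpha(t)\to(1+\alpha)/(6\alpha)$ as $t\to0$, and $c_\alpha(t)\to0$ as $t\to\infty$.
\end{thm}

In particular, all R\'enyi entropies of this ground state are strongly subadditive on intervals.

\begin{cl}\label{cor}
Let $I_1=(a_1,b_1)$ and $I_2=(a_2,b_2)$ be bounded intervals with $a_1<a_2<b_1<b_2$. Then $F(I_1,I_2;h_\alpha)$ is trace class and $\tr F(I_1,I_2;h_\alpha)>0$ for every $\alpha>0$.
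\end{cl}

\begin{proof}
By Theorem~\ref{thm1}, the trace equals
\[
\mathsf S_\alpha(m|I_1|)+\mathsf S_\alpha(m|I_2|)-\mathsf S_\alpha(m|I_1\cap I_2|)-\mathsf S_\alpha(m|I_1\cup I_2|).
\]
By Theorem~\ref{thm2}, $c_\alpha$ is positive and strictly decreasing. Hence so is $\mathsf S_\alpha'(t)=c_\alpha(t)/t$, and $\mathsf S_\alpha$ is strictly concave.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item The function $u_s^2$ is non-negative for real $s$ and non-positive for imaginary $s$. All contributions to \eqref{cprime} therefore have the same sign, unless $\alpha\in(2,3)\cup(4,5)\cup\cdots$. For these indices $w_\alpha<0$, and the integral in \eqref{avg} competes with the sum. Proposition~\ref{comp} shows that the sum always wins.

\item For one interval, the expression of $c_\alpha$ through \eqref{PV} was derived at a physical level of rigour in \cite{CFH} for integer $\alpha\ge2$, and in \cite{CH08} for $\alpha=1$. The use of real $s$ comes from \cite{CH08}. Related formulas in anti-de Sitter space were found recently in \cite{AM}. Finiteness of the von Neumann mutual information of free fermions is proved in \cite{Xu}.

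\item Determinants like \eqref{tau} are familiar as tau functions of twisted Dirac operators \cite{SMJ,Pa,BL,BMW}. For $n=2$, the differential equation \cite{BL,Wi} and the short-distance behaviour \cite{BT} have been studied before. We include proofs because we need them for both real and imaginary $s$, together with some auxiliary identities. An expansion in reflections between the endpoints, similar in spirit to \eqref{rec}, is used in \cite{AF} for the scalar field on one interval.

\item The massless operator $\mathsf D$ consists of two chiral components. This is why $c_\alpha(0+)$ is twice the coefficient $(1+\alpha)/(12\alpha)$ of \cite{FPS}. Formula \eqref{trF} contains the massive counterpart, for R\'enyi functions, of the conjecture on intersecting intervals in \cite[Section 4.3]{FPS}.
\end{enumerate}
\end{remarks}

\section{Trace-class properties}

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the (quasi-)norm of the Schatten--von Neumann class $\mathcal S_p$. Sets that differ by finitely many points are identified. Let $\Sigma\coloneqq2P-1$, and let $\Sigma_\La$ be its compression to $\mathcal H_\La\coloneqq\mathsf L^2(\La;\C^2)$.

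\subsection{Half-lines}

Put $V\coloneqq1/\cosh\pi k$ and $H\coloneqq\tanh\pi k$, so that $V^2+H^2=1$. We shall use that
\begin{equation}\label{FT}
\int_\R\dd\theta\,\frac{\e^{-\ii\kappa\theta}}{2\pi\cosh(\theta/2)}=\frac1{\cosh\pi\kappa},\qquad\kappa\in\mathbb S .
\end{equation}
For $a\in\R$ and $\varphi\in\mathsf C_c^\infty(\R)$, define
\[
(\ell_a^\pm\varphi)(x)\coloneqq1_{\pm(x-a)>0}\,\sqrt{\frac m{2\pi}}\int_\R\dd\theta\,\e^{-m|x-a|\cosh\theta}\,\omega^\pm(\theta)\varphi(\theta),
\]
with the spinors $\omega^+\coloneqq(\e^{\theta/2},-\ii\e^{-\theta/2})$ and $\omega^-\coloneqq(-\ii\e^{\theta/2},\e^{-\theta/2})$. The next lemma is a one-particle form of the Bisognano--Wichmann theorem \cite{BW}.

\begin{lemma}\label{half}
There are unitary maps $U_a^+:\mathfrak h\to\mathcal H_{(a,\infty)}$ and $U_a^-:\mathfrak h\to\mathcal H_{(-\infty,a)}$ such that $\ell_a^\pm=U_a^\pm V^{1/2}$ and
\begin{equation}\label{blocks}
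(U_a^+,U_a^-)^*\,\Sigma\,(U_a^+,U_a^-)=\begin{pmatrix}-H&V\\V&H\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
We may take $a=0$. With $\hat f(\xi)=\int\dd x\,\e^{-\ii\xi x}f(x)$, define $\mathcal U:\mathcal H\to\mathfrak h\oplus\mathfrak h$ by
\[
(\mathcal Uf)_\pm(\beta)\coloneqq\e^{\pm\ii\pi/4}\sqrt{\frac m{4\pi}}\,\big[\e^{\beta/2}\hat f_1(\pm m\sinh\beta)\pm\e^{-\beta/2}\hat f_2(\pm m\sinh\beta)\big].
\]
At $\xi=\pm m\sinh\beta$, the vector $(\e^{\beta/2},\pm\e^{-\beta/2})$ is an eigenvector of $\xi\sigma_3+m\sigma_1$ with eigenvalue $\pm m\cosh\beta$. Hence $\mathcal U$ is unitary and $\mathcal U\Sigma\mathcal U^*=\operatorname{diag}(1,-1)$.

The Fourier transform of $1_{\pm x>0}\,\e^{-m|x|\cosh\theta}$ is $(m\cosh\theta\pm\ii\xi)^{-1}$, and
\[
\cosh\theta\pm\ii\sinh\beta=2\cosh\frac{\beta+\theta\pm\ii\pi/2}2\,\cosh\frac{\beta-\theta\pm\ii\pi/2}2 .
\]
The first factor cancels against the spinor product. We find that $(\mathcal U\ell_0^+)_\pm$ and $(\mathcal U\ell_0^-)_\pm$ have the kernels
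\[
\frac{2^{-1/2}}{2\pi\cosh\frac12(\beta-\theta\pm\ii\pi/2)}\qquad\text{and}\qquad\frac{\pm2^{-1/2}}{2\pi\cosh\frac12(\beta-\theta\mp\ii\pi/2)},
\]
respectively. By \eqref{FT} and a shift of the contour,
\[
\mathcal U(\ell_0^+,\ell_0^-)=OV^{1/2},\qquad O\coloneqq\sqrt{\frac V2}\begin{pmatrix}\e^{-\pi k/2}&\e^{\pi k/2}\\\e^{\pi k/2}&-\e^{-\pi k/2}\end{pmatrix}.
\]
The operator $O$ is unitary, and so is $(U_0^+,U_0^-)\coloneqq\mathcal U^*O$. The ranges of $U_0^\pm$ are the closures of the ranges of $\ell_0^\pm$. They lie in $\mathcal H_{\R^\pm}$ and together span $\mathcal H$, so they equal $\mathcal H_{\R^\pm}$. Finally, $O^*\operatorname{diag}(1,-1)O$ is the matrix in \eqref{blocks}.
\end{proof}

Let $a<b$ and $t=m(b-a)$. The definition of $\ell^+_a$ and \eqref{blocks} give
\begin{equation}\label{T}
1_{(b,\infty)}\ell_a^+=\ell_b^+\rho_t,\qquad 1_{(b,\infty)}\Sigma1_{(-\infty,a)}=\ell_b^+\rho_t(\ell_a^-)^*=U_b^+V^{1/2}\rho_tV^{1/2}(U_a^-)^* .
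\end{equation}
The kernel of $\rho_tV^{1/2}$ is a Schwartz function. Therefore $(k^2+\theta^2)^N\rho_tV^{1/2}$ is bounded for every $N$, and $\rho_tV^{1/2}\in\mathcal S_p$ for every $p>0$. The same is then true of the second operator in \eqref{T}.

\subsection{Resolvents}

Throughout, $\gamma\coloneqq\tanh\pi s$. This maps $\mathbb S$ conformally onto $\Omega\coloneqq\C\setminus\big((-\infty,-1]\cup[1,\infty)\big)$. For $\gamma\in\Omega$, the operator $G_\La\coloneqq1+\gamma\Sigma_\La$ is invertible on $\mathcal H_\La$, and we extend $G_\La^{-1}$ by zero to $\mathcal H$. We write $G\coloneqq G_\R$. A tilde on these operators means that $\gamma$ is replaced by $-\gamma$; thus $G\tilde G=1-\gamma^2$.

We recall the block inversion formula. If an operator $K$ on a direct sum of two Hilbert spaces and its corner $K_{11}$ are both invertible, then the corner $(K^{-1})_{22}$ is invertible and
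\begin{equation}\label{inv}
K_{11}^{-1}=K^{-1}-K^{-1}\big((K^{-1})_{22}\big)^{-1}K^{-1},
\end{equation}
where the inverses of corners are extended by zero.

Let $\La$ be a polyinterval with endpoints $x_1<\dots<x_n$, where $n\ge1$. The function $\sum_x1_{\La_x}-1_\La$ has no jumps, so it equals an integer constant $\chi(\La)$. Note that $\chi(\La^c)=n-1-\chi(\La)$. Define
\[
X_\gamma(\La)\coloneqq G_\La^{-1}-\sum_{x\in\partial\La}G_{\La_x}^{-1}+\chi(\La)G^{-1}.
\]
Let $\La^j\subset(x_j,\infty)$ be the polyinterval with endpoints $x_j,\dots,x_n$, and let $J_j\coloneqq(-\infty,x_j)$. Then $(\La^j)^c=J_j\cup\La^{j+1}$ for $j<n$, and $\La$ is either $\La^1$ or its complement. By \eqref{T}, the operator $T_j\coloneqq1_{\La^{j+1}}\Sigma1_{J_j}$ lies in every $\mathcal S_p$. So the perturbation determinant
\[
d_j(\gamma)\coloneqq\det\big[G_{J_j\cup\La^{j+1}}\,(G_{J_j}\oplus G_{\La^{j+1}})^{-1}\big]
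\]
is holomorphic and has no zeros on $\Omega$, and $d_j(0)=1$. It is even, since $\sigma_2\Sigma\sigma_2=-\Sigma$.

\begin{lemma}\label{X}
The map $\gamma\mapsto X_\gamma(\La)$ is holomorphic from $\Omega$ to $\mathcal S_1$, it vanishes at $0$, and
\begin{equation}\label{trX}
\tr X_\gamma(\La)=-\gamma\frac{\dd}{\dd\gamma}\sum_{j=1}^{n-1}\ln d_j(\gamma).
\end{equation}
For every $\varepsilon>0$ there is a constant $C$ such that $\|X_\gamma(\La)\|_1\le C(1-|\gamma|)^{-1-\varepsilon}$ for $-1<\gamma<1$.
\end{lemma}

\begin{proof}
Clearly $X_0(\La)=0$, and $X_\gamma(\La^n)=0$ because $\La^n$ is a half-line. We pass from $\La^n$ to $\La$ by alternating two steps.

\emph{Adding a half-line.} By the resolvent identity,
\begin{equation}\label{step1}
X_\gamma(J_j\cup\La^{j+1})-X_\gamma(\La^{j+1})=-\gamma\,G_{J_j\cup\La^{j+1}}^{-1}(T_j+T_j^*)\big(G_{J_j}^{-1}+G_{\La^{j+1}}^{-1}\big).
\end{equation}
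This is a difference of resolvents. By the usual formula for the logarithmic derivative of a perturbation determinant, its trace is $-\gamma\,d_j'/d_j$.

\emph{Taking the complement.} Formula \eqref{inv} with $K=G$ gives
\[
G_\La^{-1}=G^{-1}-(1-\gamma^2)^{-1}\tilde G\,\tilde G_{\La^c}^{-1}\,\tilde G ,
\]
and likewise for each $\La_x$. Using $\chi(\La^c)=n-1-\chi(\La)$, we obtain for every polyinterval
\begin{equation}\label{step2}
X_\gamma(\La)=-(1-\gamma^2)^{-1}\,\tilde G\,X_{-\gamma}(\La^c)\,\tilde G .
\end{equation}
Suppose that $X_{-\gamma}(\La^c)$ is trace class. Let $I$ be a component of $\R\setminus\partial\La$, and let $M$ be any of the sets occurring in $X_{-\gamma}(\La^c)$. Then $I$ is either contained in $M$ or disjoint from it, so $1_I\tilde G\tilde G_M^{-1}1_I=1_{I\cap M}$. These indicator functions cancel in the sum over $M$. Hence $\tr\tilde GX_{-\gamma}(\La^c)=0$. Since $\tilde G^2=2\tilde G-(1-\gamma^2)$, we get from \eqref{step2}
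\[
\tr X_\gamma(\La)=\tr X_{-\gamma}(\La^c)=\tr X_\gamma(\La^c).
\]
The last equality follows by conjugation with $\sigma_2$.

Induction now proves holomorphy and \eqref{trX}. For real $\gamma$, put $\delta\coloneqq1-|\gamma|$. Then $\|G_M^{-1}\|\le\delta^{-1}$ for every $M$, and so $\|X_\gamma(\La)\|\le C\delta^{-1}$. From \eqref{step1} and \eqref{step2} we also get $\|X_\gamma(\La)\|_p\le C_p\,\delta^{-n-1}$ for $0<p<1$. Therefore
\[
\|X_\gamma(\La)\|_1\le\|X_\gamma(\La)\|^{1-p}\,\|X_\gamma(\La)\|_p^p\le C\delta^{-1-np},
\]
and it remains to choose $p$ small.
\end{proof}

\section{Computation of the trace}

\subsection{Reflection operators}

We do not need the full resolvent of $\Sigma_\La$, only its matrix elements in the range of $\ell^+$.

\begin{lemma}\label{refl}
For $s\in\mathbb S$ the recursion \eqref{rec} is well defined, each $Z_j(s)$ is trace class, and
\[
R_j(s)=\gamma\,(\ell_{x_j}^+)^*G_{\La^j}^{-1}\ell_{x_j}^+,\qquad d_j(\gamma)=\det\big(1-\rr_sZ_j(s)\big).
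\]
\end{lemma}

\begin{proof}
Fix $j$ and write $B\coloneqq(x_j,\infty)$ and $\ell\coloneqq\ell^+_{x_j}$. Lemma~\ref{half} gives
\begin{equation}\label{halfres}
G_B^{-1}\ell=\ell\,(1-\gamma H)^{-1},\qquad \ell^*G_B^{-1}=(1-\gamma H)^{-1}\ell^*,\qquad\gamma\,\ell^*G_B^{-1}\ell=\frac{\gamma V}{1-\gamma H}=\rr_s .
\end{equation}
This proves the formula for $R_n$. Let $j<n$ and assume the formula for $R_{j+1}$. Put $\ell'\coloneqq1_{\La^{j+1}}\ell$. By \eqref{T}, this operator is Hilbert--Schmidt and
\[
Z\coloneqq Z_j(s)=\gamma\,\ell'^*\tilde G_{\La^{j+1}}^{-1}\ell' .
\]
In particular, $Z$ is trace class. From $(1-\gamma H)(1+\gamma H)=1-\gamma^2+\gamma^2V^2$ we obtain
\[
(1-\gamma^2)G_B^{-1}=\tilde G_B-\gamma\,\ell\,\rr_s\ell^* .
\]
Apply \eqref{inv} to $K=G_B$ and the decomposition $B=\La^j\cup\La^{j+1}$. It shows that $Q\coloneqq\tilde G_{\La^{j+1}}-\gamma\ell'\rr_s\ell'^*$ is invertible on $\mathcal H_{\La^{j+1}}$ and that
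\[
G_{\La^j}^{-1}=G_B^{-1}-(1-\gamma^2)\,G_B^{-1}Q^{-1}G_B^{-1}.
\]
The invertibility of $Q$ is equivalent to that of $1-\rr_sZ$. Since $Q\tilde G_{\La^{j+1}}^{-1}\ell'=\ell'(1-\rr_sZ)$, we have $\gamma\ell'^*Q^{-1}\ell'=Z(1-\rr_sZ)^{-1}$. Together with \eqref{halfres} and $\mathsf t_s=[\cosh(\pi s)(1-\gamma H)]^{-1}$, this yields the formula for $R_j$.

Finally, $T_j=\ell'(\ell^-_{x_j})^*$, and Lemma~\ref{half} gives $\gamma(\ell_{x_j}^-)^*\tilde G_{J_j}^{-1}\ell_{x_j}^-=\rr_s$. Taking a Schur complement and using the cyclicity of the determinant, we find
\[
d_j(\gamma)=d_j(-\gamma)=\det\big(1-\gamma^2\tilde G_{J_j}^{-1}T_j^*\tilde G_{\La^{j+1}}^{-1}T_j\big)=\det(1-\rr_sZ).\qedhere
\]
\end{proof}

\subsection{Integral representation of the R\'enyi functions}

For $s\in\mathbb S$ and $\lambda\in[0,1]$, let
\[
g_s(\lambda)\coloneqq\ln\big[1+4\lambda(1-\lambda)\sinh^2\pi s\big].
\]
With $\lambda=(1+\e^{2\pi\kappa})^{-1}$ we have $4\lambda(1-\lambda)=\cosh^{-2}\pi\kappa$, and
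\begin{equation}\label{intg}
\int_\R\dd\kappa\,g_s=\int_\R\dd\kappa\,\ln\frac{\cosh\pi(\kappa+s)\cosh\pi(\kappa-s)}{\cosh^2\pi\kappa}=2\pi s^2 ,
\end{equation}
as one sees by differentiating twice in $s$. For $\alpha\le1$, the following lemma is close to the representation in \cite[Section 4.1]{FPS}. For $\alpha>1$, zeros in the complex plane produce the additional sum in \eqref{avg}.

\begin{lemma}\label{rep}
For $\alpha>0$ and $\lambda\in[0,1]$, we have $h_\alpha(\lambda)=\langle g_s(\lambda)\rangle_\alpha$. Moreover,
\begin{equation}\label{mom}
\langle4s^2\rangle_\alpha=\frac{1+\alpha}{6\alpha}\quad(\alpha>0),\qquad\quad\langle\sinh^2\pi s\rangle_\alpha=\frac{\alpha}{4(\alpha-1)}\quad(\alpha>1).
\end{equation}
\end{lemma}

\begin{proof}
Regard $\Phi\coloneqq\lambda^\alpha+(1-\lambda)^\alpha=2\cosh(\pi\alpha\kappa)(2\cosh\pi\kappa)^{-\alpha}$ as a function of $y=\cosh^{-2}\pi\kappa$. Letting $\kappa$ range over $\mathbb S$, we see that $\Phi$ is holomorphic on $\C\setminus(-\infty,0]$. Its zeros are simple and are located at $y=\sin^{-2}\pi a$ for $a\in\mathcal A_\alpha$. Also $\Phi\to1$ as $y\to0$. For integer $\alpha\ge2$, $\Phi$ is a polynomial in $y$ and $w_\alpha=0$, so the representation is just the factorization of $\Phi$.

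Let $\alpha\notin\N$. At $y=-\sinh^{-2}\pi s\pm\ii0$ with $s>0$, the value of $\Phi$ is a positive multiple of $1+\e^{\pm\ii\pi\alpha-2\pi\alpha s}$. We have
\[
-\frac1\pi\frac{\dd}{\dd s}\arg\big(1+\e^{\ii\pi\alpha-2\pi\alpha s}\big)=(1-\alpha)w_\alpha(s).
\]
The function $\Phi'/\Phi$ is $O(|y|^{-1})$ at infinity and $O(1+|y|^{\alpha-1})$ at zero. Cauchy's formula thus gives
\[
\frac{\Phi'(y)}{\Phi(y)}=\sum_{a\in\mathcal A_\alpha}\frac1{y-\sin^{-2}\pi a}+(1-\alpha)\int_0^\infty\dd s\,\frac{w_\alpha(s)}{y+\sinh^{-2}\pi s},
\]
and we integrate this from $0$ to $y\le1$. The case $\alpha=1$ follows by letting $\alpha\uparrow1$, since $w_\alpha(s)\le C\sinh^{-2}(\pi\alpha s)$ for $\alpha\in[1/2,1]$.

For the first identity in \eqref{mom}, integrate the representation over $\kappa$. Use \eqref{intg} and $\int_\R\dd\kappa\,h_\alpha=\pi(1+\alpha)/(12\alpha)$, which follows from
\[
(1-\alpha)h_\alpha=\ln(1+\e^{-2\pi\alpha|\kappa|})-\alpha\ln(1+\e^{-2\pi|\kappa|}).
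\]
For the second identity, divide the representation by $4\lambda$ and let $\lambda\to0$. Dominated convergence applies because $w_\alpha(s)=O(\e^{-2\pi\alpha s})$ with $\alpha>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
For $n\le1$ we have $E(\La;f)=0$, so let $n\ge2$. By Lemma~\ref{refl}, $\tau_\La=\prod_jd_j$, which is holomorphic and has no zeros. With $\sigma=2\lambda-1$,
\[
g_s(\lambda)=-\ln(1-\gamma^2)+\int_0^\gamma\frac{\dd\zeta}\zeta\Big(2-\frac1{1+\zeta\sigma}-\frac1{1-\zeta\sigma}\Big).
\]
Since $g_s(P)=0$, we may add $\chi(\La)g_s(P)$ to \eqref{E}. The terms independent of $\sigma$ then cancel, and
\[
E(\La;g_s)=-\int_0^\gamma\frac{\dd\zeta}\zeta\,\big(X_\zeta(\La)+X_{-\zeta}(\La)\big).
\]
By Lemma~\ref{X}, this operator is trace class with trace $2\ln\tau_\La(s)$. The same lemma shows that $\|E(\La;g_s)\|_1$ is $O(s^2)$ as $s\to0$, and $O(\e^{\varepsilon s})$ as $s\to+\infty$ for every $\varepsilon>0$. On the other hand, $w_\alpha(s)$ is $O(s^{-2})$ at zero and $O(\e^{-2\pi\alpha s})$ at infinity. Hence the identity $E(\La;h_\alpha)=\langle E(\La;g_s)\rangle_\alpha$ from Lemma~\ref{rep} holds with an integral converging in $\mathcal S_1$. This proves \eqref{S}.

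Now let $\La$ and $\La'$ have no common endpoint. Each endpoint of $\La$ or $\La'$ is an endpoint of exactly one of $\La\cap\La'$ and $\La\cup\La'$, with the same half-line attached to it. The two latter sets have no other endpoints. Therefore
\[
F(\La,\La';h_\alpha)=E(\La;h_\alpha)+E(\La';h_\alpha)-E(\La\cap\La';h_\alpha)-E(\La\cup\La';h_\alpha),
\]
and \eqref{trF} follows.
\end{proof}

\section{Monotonicity of the $c$-function}

In this section $\La$ is an interval of length $t/m$. We write $\tau(s;t)$ for $\tau_\La(s)$. A dot denotes the derivative $t\,\dd/\dd t$, and
\[
\eta_s(t)\coloneqq t\frac{\dd}{\dd t}\ln\tau(s;t),\qquad\mu\coloneqq\frac{\sinh\pi s}\pi,\qquad s\in\mathbb S\setminus\{0\}.
\]

\subsection{The Painlev\'e system}\label{sec:P}

We use the commutator method for integrable kernels, as in \cite{BL,Wi}. For $z,w>0$, let
\[
e_\pm(\theta)\coloneqq\sqrt\mu\,\exp\Big(-\frac{z\e^\theta+w\e^{-\theta}}4\pm\ii s\theta\Big),\qquad W(\theta,\theta')\coloneqq\frac{e_+(\theta)e_-(\theta')}{2\cosh\frac12(\theta-\theta')},
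\]
and define the trace-class operator $\WW\coloneqq\big(\begin{smallmatrix}0&W\\W^T&0\end{smallmatrix}\big)$ on $\mathfrak h\oplus\mathfrak h$. For $z=w=t$, formula \eqref{FT} gives $W=\rho_t^{1/2}\rr_s\rho_t^{1/2}$ and $W^T=-\rho_t^{1/2}\rr_{-s}\rho_t^{1/2}$. Shifting $\theta$, we conclude that for all $z,w$
\[
\det(1-\WW)=\det(1-WW^T)=\tau(s;\sqrt{zw})\ne0 .
\]
Let $(\cdot,\cdot)$ be the \emph{bilinear} $\mathsf L^2$ pairing and $(f\otimes g)h\coloneqq(g,h)f$. The form $\{f,g\}\coloneqq(f,(1-\WW)^{-1}g)$ is symmetric. With the vectors $\phi_\pm\coloneqq(\e^{\pm\theta/2}e_+,0)$ and $\psi_\pm\coloneqq(0,\e^{\pm\theta/2}e_-)$, we define
\begin{align*}
u&\coloneqq\{\phi_+,\phi_-\},& A&\coloneqq\{\phi_+,\phi_+\},& p&\coloneqq1+\{\phi_+,\psi_-\},\\
\tilde u&\coloneqq\{\psi_+,\psi_-\},& B&\coloneqq\{\psi_+,\psi_+\},& q&\coloneqq1+\{\phi_-,\psi_+\}.
\end{align*}
On the diagonal $z=w=t$, the reflection $\theta\mapsto-\theta$ exchanges $e_+$ and $e_-$, so $\tilde u=u$ there. The restriction of $u$ to the diagonal is the function $u_s(t)$ of Theorem~\ref{thm2}. On the diagonal we also put $M\coloneqq t^2AB$.

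\begin{lemma}\label{ode}
For $z=w=t$, we have
\begin{gather}
\dot u^2=M+u^2(M-4s^2),\qquad\dot M=2t^2u\dot u,\qquad\ddot u=u\big(M-4s^2+t^2(1+u^2)\big),\label{sys}\\
\eta_s(t)=\int_t^\infty\dd y\,y\,u(y)^2,\qquad M=t^2u^2+2\eta_s,\qquad tpB=-\dot u-2\ii su .\label{aux}
\end{gather}
As $t\to\infty$, we have $u\sim2\mu K_0(t)$, $M\sim(2\mu tK_1(t))^2$ and $p\to1$. The function $u$ satisfies \eqref{PV}.
\end{lemma}

\begin{proof}
Let $Y\coloneqq\operatorname{diag}(\e^\theta,-\e^\theta)$. Both $Y$ and $(1-\WW)^{-1}$ preserve the space of continuous functions that decay faster than every exponential. On this space,
\[
\partial_z\WW=-\tfrac14(\phi_+\otimes\psi_++\psi_+\otimes\phi_+),\qquad Y\WW-\WW Y=\phi_+\otimes\psi_+-\psi_+\otimes\phi_+ .
\]
Thus, for $f,g\in\{\phi_+,\phi_-,\psi_+,\psi_-\}$,
\begin{align*}
\{Yf,g\}-\{f,Yg\}&=\{f,\phi_+\}\{\psi_+,g\}-\{f,\psi_+\}\{\phi_+,g\},\\
\partial_z\{f,g\}&=\{\partial_zf,g\}+\{f,\partial_zg\}-\tfrac14\{f,\phi_+\}\{\psi_+,g\}-\tfrac14\{f,\psi_+\}\{\phi_+,g\}.
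\end{align*}
We have $Y\phi_-=\phi_+$ and $Y\psi_-=-\psi_+$. So the first identity with $f=\phi_-$ and $g=\psi_-$ reads $pq=1+u\tilde u$. Next, insert $\partial_z\phi_\pm=-\frac14Y\phi_\pm$ and $\partial_z\psi_\pm=\frac14Y\psi_\pm$ into the second identity and use the first. For $i,j\in\{+,-\}$ this gives
\[
\partial_z\{\phi_i,\psi_j\}=-\tfrac12\{\phi_i,\phi_+\}\{\psi_+,\psi_j\},\qquad\partial_z\{\phi_-,\phi_j\}=-\tfrac12\big(1+\{\phi_-,\psi_+\}\big)\{\phi_+,\phi_j\}.
\]
By symmetry, these relations remain true if $\phi$ and $\psi$ are exchanged. They also remain true if the indices $\pm$ are exchanged and $\partial_z$ is replaced by $\partial_w$. In particular,
\begin{align*}
\partial_zu&=-\tfrac12qA,&\partial_wA&=-\tfrac12pu,&\partial_zq&=-\tfrac12uB,\\
\partial_z\tilde u&=-\tfrac12pB,&\partial_wB&=-\tfrac12q\tilde u,&\partial_w\{\phi_+,\psi_+\}&=-\tfrac12u\tilde u .
\end{align*}
Since $\partial_z\ln\det(1-\WW)=\frac12\{\phi_+,\psi_+\}$, we obtain on the diagonal $\eta_s=t\{\phi_+,\psi_+\}$ and $\dot\eta_s=-t^2u^2$.

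The substitution $(z,w)\mapsto(z\e^\beta,w\e^{-\beta})$ amounts to a shift of $\theta$ together with constant factors in $\phi_\pm$ and $\psi_\pm$. It shows that $z\partial_z-w\partial_w$ multiplies $u,\tilde u,A,B,q$ by $-2\ii s$, $2\ii s$, $-2\ii s-1$, $2\ii s-1$, $0$, respectively. On the diagonal the dot equals $z\partial_z+w\partial_w$. With $\mathsf a\coloneqq tA$ and $\mathsf b\coloneqq tB$, we therefore get
\begin{gather*}
q\mathsf a=-\dot u+2\ii su,\qquad p\mathsf b=-\dot u-2\ii su,\qquad\dot q=-u\mathsf b,\\
\dot{\mathsf a}=-t^2pu-2\ii s\mathsf a,\qquad\dot{\mathsf b}=-t^2qu+2\ii s\mathsf b .
\end{gather*}
Multiplying the first two equations and using $pq=1+u^2$ gives the first equation in \eqref{sys}. Differentiating $M=\mathsf{ab}$ gives the second. Differentiating $\dot u=2\ii su-q\mathsf a$ gives the third. Eliminating $M$ from the first and third yields the differential equation in \eqref{PV}.

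As $t\to\infty$, we have $\|\WW\|=O(\e^{-t})$, while $\|\phi_\pm\|^2$ and $\|\psi_\pm\|^2$ are $O(K_0(t))$. Hence $\{f,g\}=(f,g)+O(\e^{-t}K_0(t))$ for our four vectors. Now
\[
(\phi_+,\phi_-)=2\mu K_{2\ii s},\quad(\phi_+,\phi_+)=2\mu K_{1+2\ii s},\quad(\psi_+,\psi_+)=2\mu K_{1-2\ii s},\quad(\phi_i,\psi_j)=0,
\]
and $K_\nu(t)\sim K_0(t)$ for every $\nu$. This proves the asymptotics and shows that $\eta_s\to0$. The first two identities in \eqref{aux} follow, since in each of them both sides have the same derivative and vanish at infinity.
\end{proof}

For real $s>0$, complex conjugation exchanges the roles of $\phi$ and $\psi$, so $u_s$ is real. For $s=\ii a$ with $0<a<1/2$, the number $\mu$ is a positive multiple of $\ii$, and $W=\ii W_0$ with a real kernel $W_0$. In this case $1-WW^T=1+W_0W_0^T$ and $1-W^TW=1+W_0^TW_0$ are real positive operators. Consequently,
\begin{equation}\label{real}
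v_a\coloneqq-\ii u_{\ii a}\ \text{ is real},\qquad p\ \text{ is real},\qquad-\ii B>0 .
\end{equation}

\subsection{A sum rule}

\begin{lemma}\label{sum}
If $s\in\mathbb S\setminus\{0\}$ is real or imaginary, then $\int_0^\infty\dd y\,y\,u_s(y)^2=2s^2$.
\end{lemma}

\begin{proof}
By \eqref{aux} and \eqref{real}, the function $\eta_s$ is real and monotone. Its limit at $0$ is therefore equal to $\lim_{t\to0}\ln\tau(s;t)/\ln t$. We show that this limit is $2s^2$ for all $s\in\mathbb S$.

Let $s>0$ with $\sinh\pi s<1$, and let $f(\theta)\coloneqq\mu\e^{\ii s\theta}/(2\cosh(\theta/2))$, so that $\|f\|_{\mathsf L^1}<1$. Then $\ln\tau=-\sum_{N\ge1}N^{-1}\tr(WW^T)^N$, and
\[
\tr(WW^T)^N=\int_{\R^{2N}}\dd\theta\,\prod_{j=1}^{2N}\rho_t(\theta_j)\,f\big((-1)^j(\theta_{j+1}-\theta_j)\big),\qquad\theta_{2N+1}\coloneqq\theta_1 .
\]
Fix the differences $\theta_j-\theta_1$ and integrate $\prod_j\rho_t(\theta_j)$ over $\theta_1$. The result is at most $2K_0(t)$ and is asymptotic to $2\ln(1/t)$ as $t\to0$. By dominated convergence and \eqref{intg},
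\[
\frac{\ln\tau(s;t)}{\ln(1/t)}\longrightarrow\frac1\pi\int_\R\dd\kappa\,\ln\Big[1-\frac{\sinh^2\pi s}{\cosh\pi(\kappa-s)\cosh\pi(\kappa+s)}\Big]=-2s^2 .
\]

By Vitali's theorem, it remains to bound $\ln\tau(s;t)/\ln t$ locally uniformly on $\mathbb S$ for $t<1/2$. Recall that $\tau=d_1$. Put $\Theta\coloneqq T_1+T_1^*$ and $G^{(\varepsilon)}\coloneqq G_{J_1}\oplus G_{\La^2}+\varepsilon\gamma\Theta$ for $0\le\varepsilon\le1$. Each $G^{(\varepsilon)}$ equals $1$ plus $\gamma$ times a self-adjoint contraction. Its inverse is thus bounded, uniformly in $t$ and $\varepsilon$ and locally uniformly in $s$. Since $\tr\,(G^{(0)})^{-1}\Theta=0$,
\[
\ln\tau=\gamma\int_0^1\dd\varepsilon\,\tr\,(G^{(\varepsilon)})^{-1}\Theta=-\gamma^2\int_0^1\dd\varepsilon\,\varepsilon\,\tr\,(G^{(\varepsilon)})^{-1}\Theta\,(G^{(0)})^{-1}\Theta .
\]
Finally, $\|T_1\|_2^2\le\|\rho_tV^{1/2}\|_2^2=K_0(2t)/\pi\le C\ln(1/t)$ by \eqref{T}.
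\end{proof}

\subsection{Comparison with the Bessel function}

The following two inequalities are the core of the proof. They point in opposite directions, and both become equalities asymptotically as $t\to\infty$.

\begin{prop}\label{comp}
For all $t>0$, $s>0$ and $0<a<1/2$,
\begin{equation}\label{compare}
|u_s(t)|\le\frac2\pi\sinh(\pi s)\,K_0(t),\qquad v_a(t)\ge\frac2\pi\sin(\pi a)\,K_0(t).
\end{equation}
In addition, $0<\eta_s(t)\le2s^2$ and $t^2u_s(t)^2\le4s^2$.
\end{prop}

\begin{proof}
For $C>0$, the functions $k_0\coloneqq CK_0(t)$ and $k_1\coloneqq CtK_1(t)$ satisfy
\begin{equation}\label{bessel}
k_0(t)=\int_t^\infty\frac{\dd y}y\,k_1(y),\qquad k_1(t)=\int_t^\infty\dd y\,y\,k_0(y).
\end{equation}

\emph{Real $s$.} By \eqref{aux} and Lemma~\ref{sum}, we have $0<\eta_s\le2s^2$ and $M>0$. We claim that $M\le4s^2$.

Suppose that $M(t_0)>4s^2$. On the set $\{M>4s^2\}$ we have $\dot u\ne0$ by \eqref{sys} and $u\ne0$ by \eqref{aux}. Hence $\dot M\ne0$ there. As $M\to0$ at infinity, the component of this set containing $t_0$ has a finite right endpoint, at which $M=4s^2$. So $M$ decreases on this component, and the component must extend down to $0$. It follows that $t^2u^2=M-2\eta_s\ge M(t_0)-4s^2>0$ on $(0,t_0)$. This contradicts Lemma~\ref{sum} and proves the claim. In particular, $t^2u^2\le4s^2$.

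With $N\coloneqq\sqrt M$, the first two equations in \eqref{sys} now give
\[
|\dot u|\le N,\qquad|\dot N|\le t^2|u| .
\]
Let $C>2\mu$. By Lemma~\ref{ode}, $|u|<k_0$ and $N<k_1$ for large $t$. If one of these inequalities failed somewhere, there would be a largest such point $t_1$. But then \eqref{bessel} would give
\[
|u(t_1)|\le\int_{t_1}^\infty\frac{\dd y}y\,N<k_0(t_1),\qquad N(t_1)\le\int_{t_1}^\infty\dd y\,y|u|<k_1(t_1),
\]
a contradiction. Letting $C\downarrow2\mu$ proves the first inequality in \eqref{compare}.

\emph{Imaginary $s=\ii a$.} Write $v=v_a$ and $M=-N^2$ with $N>0$. Lemmas~\ref{ode} and~\ref{sum} become
\begin{gather}
\dot v^2=N^2+v^2(4a^2-N^2),\qquad N\dot N=t^2v\dot v,\qquad\ddot v=v\big(4a^2-N^2+t^2(1-v^2)\big),\label{sysv}\\
N^2=t^2v^2+2\int_t^\infty\dd y\,y\,v^2,\qquad\int_0^\infty\dd y\,y\,v^2=2a^2 .\label{auxv}
\end{gather}

We first show that $v>0$. The formula for rank-one perturbations gives $\tau p=\det(1-\WW+\phi_+\otimes\psi_-)$. The upper right block of $\WW-\phi_+\otimes\psi_-$ has the kernel $-\e^{\theta-\theta'}W(\theta,\theta')$. Conjugation by $\e^{\theta/2}$ leaves every term of the Fredholm series unchanged, and so
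\[
\tau p=\det(1+W_1W_1^T),\qquad W_1(\theta,\theta')\coloneqq\e^{(\theta-\theta')/2}\,W(\theta,\theta').
\]
By Young's inequality and \eqref{FT},
\[
\|W_1\|\le\e^{-t}\sin(\pi a)\int_\R\dd\theta\,\frac{\e^{(1/2-a)\theta}}{2\pi\cosh(\theta/2)}=\e^{-t}<1 .
\]
Thus $p$ never vanishes. It is real and tends to $1$ at infinity, so $p>0$. The last identity in \eqref{aux} and \eqref{real} now show that $2av-\dot v=tp\,(-\ii B)>0$. Hence $t^{-2a}v$ is strictly decreasing. It tends to $0$, and therefore $v>0$.

Next we show that $\dot v<0$. At a critical point of $v$, the first equation in \eqref{sysv} reads $N^2(v^2-1)=4a^2v^2$. This forces $v>1$ and $N>2a$, and then $\ddot v<0$ by the third equation. So every critical point is a strict local maximum, and there is at most one. Suppose that there is one, $t_*$. Then $v$ is increasing and bounded on $(0,t_*)$. By \eqref{auxv}, $N\to2a$ as $t\to0$, and so $\dot v\to2a$ by \eqref{sysv}. This implies $v\to-\infty$ as $t\to0$, which is impossible. Hence there is no critical point, and $\dot v<0$.

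Since $v$ is positive and decreasing, $t^2v(t)^2\le2\int_0^t\dd y\,y\,v^2$. So \eqref{auxv} gives $N\le2a$, and \eqref{sysv} yields
\[
-\dot v\ge N,\qquad-\dot N\ge t^2v .
\]
Let $C<2|\mu|$. Then $v>k_0$ and $N>k_1$ for large $t$. The argument used for real $s$, with all inequalities reversed, shows that this persists for all $t>0$. Letting $C\uparrow2|\mu|$ proves the second inequality in \eqref{compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For real $s$, Proposition~\ref{comp} gives $|\eta_s|\le2s^2$ and $|\dot\eta_s|\le4s^2$, and $s^2w_\alpha(s)$ is integrable. We may therefore differentiate \eqref{S} twice and obtain
\[
c_\alpha(t)=2\langle\eta_s(t)\rangle_\alpha,\qquad c_\alpha'(t)=-2t\,\langle u_s(t)^2\rangle_\alpha .
\]
Dominated convergence, Lemma~\ref{sum} and \eqref{mom} give $c_\alpha(0+)=\langle4s^2\rangle_\alpha=(1+\alpha)/(6\alpha)$. Likewise, $c_\alpha\to0$ at infinity. It remains to prove that
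\[
\langle u_s(t)^2\rangle_\alpha=\int_0^\infty\dd s\,w_\alpha(s)\,u_s(t)^2+\frac1{\alpha-1}\sum_{a\in\mathcal A_\alpha}v_a(t)^2
\]
is positive. There are three cases.

If $\alpha\le1$, the sum is absent and $w_\alpha>0$. The integral is positive because $u_s(t)/s\to2K_0(t)$ as $s\to0$.

If $\alpha>1$ and $\sin\pi\alpha\le0$, then $w_\alpha\ge0$. The set $\mathcal A_\alpha$ is not empty, and $v_a>0$.

If $\alpha>1$ and $\sin\pi\alpha>0$, then $w_\alpha<0$. We apply the first inequality in \eqref{compare} to the integral and the second to the sum. By \eqref{mom},
\[
\langle u_s(t)^2\rangle_\alpha\ge\frac4{\pi^2}K_0(t)^2\,\langle\sinh^2\pi s\rangle_\alpha=\frac{\alpha}{\pi^2(\alpha-1)}\,K_0(t)^2>0 .\qedhere
\]
\end{proof}

\section{Discussion of results}

\subsection{Small and large intervals}

Theorem~\ref{thm2} implies that $\mathsf S_\alpha(t)\sim\frac{1+\alpha}{6\alpha}\ln t$ as $t\to0$, which is the behaviour of the massless field. For $\alpha>1$, Proposition~\ref{comp} allows dominated convergence as $t\to\infty$ and gives $\langle u_s(t)^2\rangle_\alpha\sim\alpha K_0(t)^2/(\pi^2(\alpha-1))$. Therefore
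\[
c_\alpha(t)\sim\frac{\alpha}{2\pi(\alpha-1)}\,\e^{-2t}\qquad(t\to\infty,\ \alpha>1).
\]
This confirms the leading term obtained in \cite{CFH} by continuing from integer $\alpha$.

\subsection{The scope of the $c$-theorem}

Theorem~\ref{thm2} says that $\mathsf S_\alpha$ is increasing and strictly concave as a function of $\ln L$. Equivalently, for $L_1>L_2$ the entropy difference $\mathsf S_\alpha(mL_1)-\mathsf S_\alpha(mL_2)$ is positive and decreases strictly under dilations. This is the form in which the conjecture is stated in \cite{CFH}. There it is proposed for relativistic quantum field theories in two space-time dimensions in general. Our proof depends on the Painlev\'e system and settles only the Dirac field, the model that suggested it. We make no claim for interacting theories. We also do not know whether Corollary~\ref{cor} extends to all $\alpha$ when the sets have several components; formula \eqref{trF} reduces that question to an inequality for the determinants \eqref{tau}.

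\begin{thebibliography}{BMW}

\bibitem[AM]{AM} N.~Abate and L.~Martinek, \emph{Exact mutual information for free massless fermions in any dimension}, arXiv:2608.23692.

\bibitem[AF]{AF} R.~E.~Arias and D.~Fondevila, \emph{Modular Hamiltonian and modular flow of a massive scalar in an interval}, arXiv:2611.21739.

\bibitem[BT]{BT} E.~L.~Basor and C.~A.~Tracy, \emph{Asymptotics of a tau-function and Toeplitz determinants with singular generating functions}, Int. J. Mod. Phys. A \textbf{7}, Suppl. 1A (1992), 83--107.

\bibitem[BMW]{BMW} R.~Bauerschmidt, S.~Mason and C.~Webb, \emph{Twisted Dirac operators and fractional correlations of the massless sine-Gordon model at the free fermion point}, arXiv:2508.14806.

\bibitem[BL]{BL} D.~Bernard and A.~LeClair, \emph{Differential equations for sine-Gordon correlation functions at the free fermion point}, Nucl. Phys. B \textbf{426} (1994), 534--558.

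\bibitem[BW]{BW} J.~J.~Bisognano and E.~H.~Wichmann, \emph{On the duality condition for quantum fields}, J. Math. Phys. \textbf{17} (1976), 303--321.

\bibitem[CFH]{CFH} H.~Casini, C.~D.~Fosco and M.~Huerta, \emph{Entanglement and alpha entropies for a massive Dirac field in two dimensions}, J. Stat. Mech. (2005), P07007; arXiv:cond-mat/0505563.

\bibitem[CH1]{CH04} H.~Casini and M.~Huerta, \emph{A finite entanglement entropy and the c-theorem}, Phys. Lett. B \textbf{600} (2004), 142--150.

\bibitem[CH2]{CH08} H.~Casini and M.~Huerta, \emph{Analytic results on the geometric entropy for free fields}, J. Stat. Mech. (2008), P01012.

\bibitem[FPS]{FPS} F.~Ferro, P.~Pfeiffer and W.~Spitzer, \emph{Entanglement entropy in the ground state of non-interacting massless Dirac fermions in dimension one}, arXiv preprint, April 2024.

\bibitem[LR]{LR} E.~H.~Lieb and M.~B.~Ruskai, \emph{Proof of the strong subadditivity of quantum-mechanical entropy}, J. Math. Phys. \textbf{14} (1973), 1938--1941.

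\bibitem[LX]{LX} R.~Longo and F.~Xu, \emph{Relative entropy in CFT}, Adv. Math. \textbf{337} (2018), 139--170.

\bibitem[Pa]{Pa} J.~Palmer, \emph{Tau functions for the Dirac operator in the Euclidean plane}, Pacific J. Math. \textbf{160} (1993), 259--342.

\bibitem[Ra]{Ra} R.~C.~Rashkov, \emph{The entropic $c$-theorem from modular theory: Connes--Radon--Nikodym cocycles, null energy and the central charge at fixed points in $d=2$}, arXiv:2611.24396.

\bibitem[SMJ]{SMJ} M.~Sato, T.~Miwa and M.~Jimbo, \emph{Holonomic quantum fields III, IV}, Publ. Res. Inst. Math. Sci. \textbf{15} (1979).

\bibitem[Wi]{Wi} H.~Widom, \emph{On the solution of a Painlev\'e III equation}, Math. Phys. Anal. Geom. \textbf{3} (2000), 375--384.

\bibitem[Xu]{Xu} F.~Xu, \emph{Some results on relative entropy in quantum field theory}, arXiv:1810.10642.

\end{thebibliography}

\end{document}
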